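\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HR}{\mathscr{H}}
\newcommand{\core}{\mathscr{D}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\form}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\gc}{\gamma_{\mathrm c}}
\newcommand{\wH}{\widehat H}
\newcommand{\SP}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ran}{Ran}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
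\numberwithin{equation}{section}

\title[Decay rates in the no-pair model]{Decay rates for the no-pair model of
hydrogen-like atoms in relativistic quantum electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spatial decay of states with energy at most $\lambda$, below the
ionization threshold $\Sigma$, in the no-pair model of a hydrogen-like atom coupled
to a quantized radiation field. Without the field, the exponential decay rate $a$ is
governed by the condition $\Sigma-\lambda>1-\sqrt{1-a^2}$. For all form factors
admitted by Matte and Stockmeyer, we show that this condition remains sufficient after
adding an explicit term of order $a^2d^2$. Here $d$ measures the coupling to the
field, and the term does not depend on the nuclear charge. We prove that, for every
$d>0$, this term is optimal near the threshold up to a numerical factor. For the
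physical form factor with a small ultra-violet cut-off, we show that no additional
term is needed, up to and including the critical nuclear charge.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Exponential localization of the electrons below the ionization threshold is a basic
tool in the spectral theory of atoms coupled to photons. In non-relativistic quantum
electrodynamics (QED) it goes back to Bach, Fr\"ohlich, and Sigal \cite{BFS}.
Griesemer \cite{Gr} showed that, at any coupling strength, the decay rate is related
to the distance from the threshold by the same inequality as for Schr\"odinger
operators. We ask whether the same holds for the no-pair operator
\begin{equation}\label{np}
H_\gamma=P^+\Big(D-\frac{\gamma}{|x|}+H_f\Big)P^+,
\end{equation}
whose mathematical study was begun by Lieb and Loss \cite{LL}. Here $D$ is the Dirac
operator with quantized vector potential, $P^+$ is its positive spectral projection,
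and $H_f$ is the photon energy. The ionization threshold is $\Sigma=\inf\sigma(H_0)$.
The problem is to decide for which $a>0$ and $\lambda<\Sigma$
\begin{equation}\label{loc}
\big\|e^{a|x|}\,\id_{(-\infty,\lambda]}(H_\gamma)\big\|<\infty .
\end{equation}
For eigenfunctions in classical magnetic fields, with $\Sigma$ replaced by $1$, it
suffices \cite{MS09} that $a<1$ and
\begin{equation}\label{chandra}
\Sigma-\lambda>\rho(a):=1-\sqrt{1-a^2}.
\end{equation}
This is the relation familiar from the Chandrasekhar operator.

For quantized fields, Matte and Stockmeyer \cite[Theorem~2.2]{MS} proved \eqref{loc}
for $\gamma$ below the critical constant $\gc=2/(2/\pi+\pi/2)$ of \cite{EPS}, provided
that\footnote{We quote the condition in the form in which it is proved. The statement
in the arXiv version has $\max I$ where its proof has $\max I+E$. Our references to
numbered statements are to the arXiv versions.}
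\begin{equation}\label{old}
a\le k_1\frac{\gc-\gamma}{\gc+\gamma},\qquad \Sigma-\lambda>k_2(\Sigma+E)\,a^2 .
\end{equation}
The constants $k_1,k_2$ are unspecified, and $E$ depends on $\gamma$ and on the field.
They pointed out that the dependence on the field seems hard to avoid, and that the
method leading to \eqref{chandra} breaks down in the presence of $H_f$. K\"onenberg
and Matte \cite{KM}, building on \cite{KMS}, later obtained rates that are uniform in
$\gamma\le\gc$. They also proved that \eqref{chandra} suffices for the other model
of \cite{MS}, the semi-relativistic Pauli-Fierz operator $|D|-\gamma/|x|+H_f$; see
also the review \cite{KMSrev}. To our knowledge, the question has remained open for
the no-pair operator.

We obtain three results. First, if the coupling to the field has size at most $d$, then
\eqref{loc} holds under the condition
\[
\Sigma-\lambda>\rho(a)+15\,d^2a^2(1-a^2)^{-6},
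\]
which reduces to \eqref{chandra} when the field is switched off. Second, for every
$d>0$ there is a form factor in the class of \cite{MS} for which
$\Sigma-\lambda>\rho(a)+d^2a^2/400$ is \emph{not} sufficient. So \eqref{chandra}
does not suffice in this class, and the field dependence in \eqref{old} cannot be removed.
Third, for the physical form factor with a small ultra-violet cut-off,
\eqref{chandra} does suffice. We do not decide whether it suffices for the physical
form factor at all values of the fine-structure constant and the cut-off.

Two effects compete here. Minimal coupling makes the electron heavier and improves
the localization, as shown in \cite{KM2} for Pauli-Fierz operators. On the other hand,
the constraint $\psi=P^+\psi$ forces the electron to carry photons, whose energy
depends on its momentum. This resembles the Born-Huang potential of molecular
physics. We show that it can make the effective mass arbitrarily small. Lower bounds
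on the decay in the non-relativistic model are studied in \cite{HT}.

\medskip\noindent
\emph{Plan of the article.} Section~\ref{sec-model} contains the definitions and the
theorems. In Section~\ref{sec-comm} we conjugate the free no-pair operator with
exponential weights. The two localization theorems are proved in
Section~\ref{sec-loc}, and the counterexample is constructed in Section~\ref{sec-opt}.

\section{Definition of the model and main results}\label{sec-model}

\noindent
Let $\mathscr F$ be the bosonic Fock space over $L^2(\RR^3\times\ZZ_2,dk)$, with vacuum
$\Omega$. The variable $k$ consists of a vector $\mathbf k\in\RR^3$ and a polarization
label. We put $H_f=d\Gamma(\omega)$, where $\omega$ is a measurable function of
$\mathbf k$ with $0<\omega\le|\mathbf k|$ almost everywhere. In terms of the pointwise
annihilation operators,
\begin{equation}\label{Hf}
\|H_f^{1/2}u\|^2=\int\omega(k)\,\|a(k)u\|^2\,dk .
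\end{equation}
The total Hilbert space is $\HR=L^2(\RR^3_x,\CC^4)\otimes\mathscr F$. Let $\core_0$ be
the algebraic tensor product of $C_0^\infty(\RR^3,\CC^4)$ with the finite particle
vectors whose components are continuous and compactly supported. Forms are linear in
the second argument, $p=-i\nabla_x$, and $\jb y=(1+|y|^2)^{1/2}$. The following
assumption is that of \cite{MS}.

\begin{hypothesis}\label{hyp}
The form factor $G_x(k)\in\CC^3$ is measurable, and it is bounded and continuously
differentiable in $x$. With $\|\cdot\|_\infty$ denoting the supremum over $x$, there
are $d_{-1},\dots,d_2\in(0,\infty)$ such that, for $\ell=-1,0,1,2$,
\[
2\int\omega^\ell\|G(k)\|_\infty^2\,dk\le d_\ell^2,\qquad
2\int\omega^{-1}\|\nabla_x\wedge G(k)\|_\infty^2\,dk\le d_1^2 .
\]
\end{hypothesis}

\begin{example}
The \emph{physical form factor} is given by $\omega=|\mathbf k|$ and
\begin{equation}\label{phys}
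G_x(k)=-e\,\frac{\id_{\{|\mathbf k|\le\Lambda\}}}{2\pi|\mathbf k|^{1/2}}\,
e^{-i\mathbf k\cdot x}\,\epsilon(k),
\end{equation}
where $\epsilon(k)$ runs through two real orthonormal vectors perpendicular to
$\mathbf k$. Here $e^2$ is the fine-structure constant and $\Lambda$ is the cut-off.
We can take $d_\ell^2=4e^2\Lambda^{\ell+2}/(\pi(\ell+2))$.\hfill$\diamond$
\end{example}

Let $\alpha_1,\alpha_2,\alpha_3,\beta$ be the Dirac matrices in the standard
representation, and let $A=a^\dagger(G_x)+a(G_x)$. The operators
$g(k)=\alpha\cdot G_x(k)$ satisfy $\int\omega^\ell\|g(k)\|^2dk\le d_\ell^2$, and
\begin{equation}\label{relA}
\|\alpha\cdot A\,u\|\le2d_{-1}\|H_f^{1/2}u\|+d_0\|u\| .
\end{equation}
The operators $D_0=\alpha\cdot p+\beta$ and $D=D_0+\alpha\cdot A$ are essentially
self-adjoint on $\core_0$, and $|D|\ge1$; see \cite{LL,MS}. We write
$S=\operatorname{sgn}D$ and $P^\pm=(1\pm S)/2$.

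We call $\gamma$ \emph{admissible} if $0\le\gamma<\gc$, or if $\gamma=\gc$ and $G$ is
the physical form factor. In these cases \eqref{np} is bounded below on $P^+\core_0$
\cite{MS,KMS}, and $H_\gamma$ denotes its Friedrichs extension in $P^+\HR$. The
assertion \eqref{loc} is meant to include that the range of the spectral projection
lies in $\dom(e^{a|x|})$.

\begin{theorem}\label{thm-gen}
Assume Hypothesis~\ref{hyp}. Let $\gamma$ be admissible and $a\in(0,1)$. Then
\eqref{loc} holds if
\begin{equation}\label{cond}
\Sigma-\lambda>\rho(a)+\frac{6a^2d_1\sqrt{\Sigma-1}}{(1-a^2)^3}
+\frac{9a^2d_1^2}{(1-a^2)^6}.
\end{equation}
Moreover, $1\le\Sigma\le1+(d_0^2+d_1^2)/2$. In particular, if $d_0,d_1\le d$, then
\eqref{loc} holds whenever
\begin{equation}\label{cond2}
\Sigma-\lambda>\rho(a)+\frac{15\,d^2a^2}{(1-a^2)^6}.
\end{equation}
\end{theorem}

\begin{proof}
See Subsection~\ref{ssec-gen}.
\end{proof}

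For the physical form factor with a small cut-off, the correction to \eqref{chandra}
can be taken negative.

\begin{theorem}\label{thm-phys}
For all $e_*>0$ and $a_*\in(0,1)$ there is $\Lambda_*>0$ with the following property.
Let $G$ be given by \eqref{phys} with $|e|\le e_*$ and $0<\Lambda\le\Lambda_*$, and let
$\gamma\in[0,\gc]$ and $a\in(0,a_*]$. Then \eqref{loc} holds if
\[
\Sigma-\lambda>\rho(a)-e^2\Lambda^2a^2/100 .
\]
\end{theorem}

\begin{proof}
See Subsection~\ref{ssec-phys}.
\end{proof}

\begin{remark}
For fixed $\gamma<\gc$ the bound $a\le a_*$ is no restriction. Indeed, by
\cite[Remark~2.3]{MS} and the inequality of Tix \cite{Tix},
$\Sigma-\inf\sigma(H_\gamma)\le\gamma+o(1)$ as $\Lambda\to0$. As $\gc<0.91$, it is
enough to choose $a_*$ with $\rho(a_*)=0.95$.\hfill$\diamond$
\end{remark}

For general form factors a positive correction is necessary.

\begin{theorem}\label{thm-opt}
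For every $d>0$ there are $\omega$ and $G$ satisfying Hypothesis~\ref{hyp} with
$d_{-1},d_0,d_1\le d$ and $\Sigma\le2$, and there are $b,\gamma_0>0$, with the
following property. For $0<\gamma<\gamma_0$, the number
$\lambda=\inf\sigma(H_\gamma)$ is an eigenvalue, the rate $a=b\gamma$ satisfies
\begin{equation}\label{fail}
\Sigma-\lambda>\rho(a)+d^2a^2/400,
\end{equation}
and some ground state of $H_\gamma$ does not belong to $\dom(e^{a|x|})$. The
corresponding vector potential is divergence free, and all its components $A_i(x)$,
$A_j(y)$ commute.
\end{theorem}

\begin{proof}
See Section~\ref{sec-opt}.
\end{proof}

\begin{remark}
Let $\varkappa(d)$ be the infimum of all $\varkappa$ such that, for small $a$, the
condition $\Sigma-\lambda>\rho(a)+\varkappa a^2$ implies \eqref{loc} for all
$\gamma<\gc$ and all fields with $d_{-1},d_0,d_1\le d$.
Theorems~\ref{thm-gen} and~\ref{thm-opt} give
\[
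d^2/400\le\varkappa(d)\le15\,d^2\qquad\text{for all }d>0 .
\]
In particular, no choice of $k_1,k_2$ makes \eqref{old} sufficient with $E=0$.
\hfill$\diamond$
\end{remark}

\section{Commutator estimates}\label{sec-comm}

\noindent
Multiplication operators do not preserve $P^+\HR$. As in \cite{KM,KMS}, we therefore
work with $\wH_\gamma=H_\gamma\oplus\vartheta H_\gamma\vartheta$ on $\HR$, where the
involution $\vartheta=\alpha_1\alpha_2\alpha_3\beta$ anti-commutes with $D$. Writing
$\widehat X=(X+SXS)/2$ and $V=-\gamma/|x|$, we have
$\wH_\gamma=|D|+\widehat{H_f}+\widehat V$ on $P^+\core_0\oplus P^-\core_0$. We give the
spaces
\[
\cE=\dom(H_f^{1/2}),\qquad \core_1=\dom(D)\cap\cE,\qquad
\form=\dom(|D|^{1/2})\cap\cE
\]
their natural norms. By \eqref{relA}, $\core_1=\dom(D_0)\cap\cE$, so $\core_0$ is dense
in $\core_1$. We set $R(y)=(D-iy)^{-1}$. Then $S=\int_\RR R(y)\,dy/\pi$ as a strong
principal value.

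Let $F:\RR^3\to\CC$ be smooth, put $M=\alpha\cdot\nabla F$, and assume that
$\|M\|\le a<1$. We define
\begin{align*}
D^F&=D+iM,& R^F(y)&=(D^F-iy)^{-1}=\sum_{n\ge0}(-iR(y)M)^nR(y),\\
S^F&=S+\int_\RR(R^F-R)\frac{dy}\pi,& B^F(k)&=-\int_\RR R^Fg(k)R^F\frac{dy}\pi .
\end{align*}
The operator $\widetilde B^F(k)$ is defined like $B^F(k)$, with $g(k)^*$ in place of
$g(k)$. We omit the superscript when $F=0$; note that $\widetilde B(k)=B(k)^*$. If
$e^{-F}$ is bounded, then $Xe^{-F}=e^{-F}X^F$ for each of these operators $X$.

The $n$th term of the series for $R^F$ has norm at most $a^n\jb y^{-n-1}$. Hence the
expansions in powers of $M$ are majorized term by term as follows:
\begin{equation}\label{major}
S^F\ \text{ by }\ (1-a)^{-1},\qquad
B^F(k),\ \widetilde B^F(k)\ \text{ by }\ \|g(k)\|(1-a)^{-2}.
\end{equation}
For $u,v\in\cE$ we put
\begin{multline}\label{defl}
\mathfrak l^F(v,u)=\frac12\int\omega(k)\Big\{\SP{a(k)v}{S^FB^F(k)u}
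+\SP v{\widetilde B^F(k)S^Fa(k)u}\\
+\SP v{\widetilde B^F(k)B^F(k)u}\Big\}\,dk .
\end{multline}

\begin{lemma}\label{le-dom}
(i) The operators $R^F(y)$, $S^F$, and $B^F(k)$ are bounded on $\cE$, with norms at
most $C\jb y^{-1}$, $C$, and $C\|g(k)\|$. For $u\in\cE$,
\begin{equation}\label{pull}
a(k)Su=Sa(k)u+B(k)u .
\end{equation}
(ii) There is a bounded operator $L^F:\cE\to\HR$ with
$\mathfrak l^F(v,u)=\SP v{L^Fu}$.

\noindent
(iii) The form $\fh$ of $\wH_0$ has domain $\form$, and
\begin{align*}
\fh[u]&=\||D|^{1/2}u\|^2+\tfrac12\|H_f^{1/2}u\|^2+\tfrac12\|H_f^{1/2}Su\|^2\\
&=\||D|^{1/2}u\|^2+\|H_f^{1/2}u\|^2+\mathfrak l[u].
\end{align*}
\end{lemma}

\begin{proof}
(i) By \cite[Corollary~3.2]{MS}, $R^F(y)$ maps $\cE$ into itself. Testing the relation
$[a(k),D^F]=g(k)$ against the core $\core_0$ gives
\begin{equation}\label{pullR}
a(k)R^Fu=R^Fa(k)u-R^Fg(k)R^Fu,\qquad u\in\cE .
\end{equation}
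With \eqref{Hf} this yields the bounds on $R^F$ and $B^F$. We integrate \eqref{pullR}
for $F=0$ over $y$ and use that $H_f^{1/2}$ is closed. This gives \eqref{pull} and the
bound on $S$. The bound on $S^F$ follows from $R^F-R=-iRMR^F$.

(ii) Only the first term in \eqref{defl} needs an argument. The pull-through formula
gives $\int\omega\|(H_f+\omega)^{-1/2}a(k)v\|^2dk\le\|v\|^2$. By (i),
\[
\int\omega\,\|(H_f+\omega)^{1/2}S^FB^F(k)u\|^2\,dk\le C(d_1^2+d_2^2)\|u\|_\cE^2 .
\]
Now apply the Cauchy-Schwarz inequality.

(iii) The two expressions agree by \eqref{pull} and define a closed form on $\form$.
It remains to see that $\core_0$ is dense in $\form$. For $u\in\form$ the vectors
$-iyR(y)u$ lie in $\core_1$, and by \eqref{pullR} they converge to $u$ in $\form$ as
$y\to\infty$.
\end{proof}

The conjugated kinetic energy is
\[
T^F=D^FS^F=|D|+D(S^F-S)+iMS^F .
\]
Since $\||D|^{1/2}R(y)\|\le\jb y^{-1/2}$, we have $\||D|^{1/2}(S^F-S)\|\le Ca$. So $T^F$
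defines a form on $\form$, and we can set
\[
\fh^F(v,u)=\SP v{T^Fu}+\SP{H_f^{1/2}v}{H_f^{1/2}u}+\mathfrak l^F(v,u),
\qquad u,v\in\form .
\]
If $a$ stays away from $1$, then \eqref{major} gives
\begin{align}
|(\mathfrak l^F-\mathfrak l)(v,u)|&\le Cad_1\big(\|H_f^{1/2}v\|\|u\|
+\|v\|\|H_f^{1/2}u\|+d_1\|v\|\|u\|\big),\label{lbound}\\
|\fh^F[u]-\fh[u]|&\le Ca(1+d_1^2)\,\fh[u]^{1/2}\|u\|.\label{hbound}
\end{align}
The form $\mathfrak l$ itself obeys \eqref{lbound} without the factor $a$. By
\eqref{hbound}, $\fh^F$ is closed and sectorial. Let $H^F$ be the associated operator.

Now let $F$ be real. The forms $\fh^{\zeta F}$, $|\zeta|<1/a$, are a holomorphic family
of type (a), so $e^{-tH^{\zeta F}}$ is holomorphic in $\zeta$
\cite[Sections VII.4 and IX.2]{Kato}. For imaginary $\zeta$, the operator $H^{\zeta F}$
is the unitary conjugate $e^{\zeta F}\wH_0e^{-\zeta F}$. Analytic continuation, as in
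\cite{CT}, shows that $\fh^{-F}$ is the adjoint form of $\fh^F$ and that
\begin{equation}\label{CT}
e^Fe^{-t\wH_0}e^{-F}=e^{-tH^F},\qquad t\ge0,
\end{equation}
between vectors that are compactly supported in $x$.

\begin{lemma}\label{le-real}
Let $F$ be real with $|\nabla F|\le a<1$, and put
$m_n=\frac12\big((1-a)^{-n}+(1+a)^{-n}\big)-1$. For normalized $u\in\form$ and
$0<\theta\le1$,
\begin{multline*}
\Re\fh^F[u]\ge\Sigma-\rho(a)+(1-\theta)(\fh[u]-\Sigma)\\
-m_3d_1\sqrt{\Sigma-1}-\Big(\frac{m_3+m_4}2+\frac{m_3^2}{4\theta}\Big)d_1^2 .
\end{multline*}
\end{lemma}

\begin{proof}
We may assume that $u\in\core_1$. For the kinetic energy we use the inequality
\begin{equation}\label{KMineq}
\Re\SP u{T^Fu}\ge\SP u{(D^2-a^2)^{1/2}u}\ge\SP u{|D|u}-\rho(a),
\end{equation}
which is due to K\"onenberg and Matte \cite{KM}. We include a proof, since our form
factors are more general. We have
\begin{equation}\label{sqrt}
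T^Fu=\frac2\pi\int_0^\infty(1-y^2Z^F)u\,dy,\qquad Z^F=\big((D^F)^2+y^2\big)^{-1}.
\end{equation}
Put $v=Z^Fu$ and $X=D^2-a^2+y^2$. Then
$\Re\SP vu=\|Dv\|^2-\|Mv\|^2+y^2\|v\|^2\ge\|X^{1/2}v\|^2$. Therefore
\[
\Re\SP vu\le2\Re\SP vu-\|X^{1/2}v\|^2\le\SP u{X^{-1}u},
\]
and \eqref{KMineq} follows by integration.

Next, $\Re\mathfrak l^F[u]-\mathfrak l[u]$ is the sum of the terms of positive even
order in $M$ in \eqref{defl}. By \eqref{major} its modulus is at most
$m_3d_1\|H_f^{1/2}u\|+m_4d_1^2/2$. Let $t=(\fh[u]-1)^{1/2}$ and $s=(\Sigma-1)^{1/2}$, so
that $t\ge s$. By \eqref{pull} and convexity,
$t^2\ge\int\omega\|(a(k)+\frac12SB(k))u\|^2dk$. Hence $\|H_f^{1/2}u\|\le t+d_1/2$, and
\[
\Re\fh^F[u]\ge\fh[u]-\rho(a)-m_3d_1t-\tfrac12(m_3+m_4)d_1^2 .
\]
Finally, $m_3d_1(t-s)\le\theta(t^2-s^2)+m_3^2d_1^2/(4\theta)$, and
$t^2-s^2=\fh[u]-\Sigma$.
\end{proof}

\section{Exponential localization}\label{sec-loc}

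\subsection{Outline of the proof}
We compare $\wH_\gamma$ with an operator in which the potential near the nucleus is
removed. This idea comes from \cite{BFS}, and our comparison operator and cut-off are
essentially those of \cite{KM}. The outcome is the following criterion, which involves
only the free operator. In the next two subsections we verify its hypothesis.

\begin{lemma}\label{le-crit}
Let $\gamma$ be admissible, $a\in(0,1)$, $F=a\jb x$, and $\lambda<E_*\le\Sigma$. If
\begin{equation}\label{semi}
\|e^Fe^{-t\wH_0}e^{-F}\|\le C_0\,e^{-E_*t},\qquad t\ge0,
\end{equation}
then \eqref{loc} holds.
\end{lemma}

\begin{proof}
We use the a priori bound
\begin{equation}\label{apriori}
\|u\|_*^2:=\||D|^{1/4}u\|^2+\|H_f^{1/2}u\|^2\le C\SP u{(\wH_\gamma+C)u}
\end{equation}
on the form domain of $\wH_\gamma$. For $\gamma<\gc$ it holds because this form domain
is $\form$ \cite[Theorem~2.1]{MS}. For $\gamma=\gc$ and the physical form factor it
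follows from \cite{KMS}; see \cite[Proposition~3.3]{KM}.

Split $V=V_1+V_2$ with $V_1=V\id_{\{|x|\le r\}}$, and put $Y=\wH_0+\widehat V_2$. By
\eqref{major}, $\|e^F\widehat V_2e^{-F}\|\le\gamma(1-a)^{-2}/r$. The Dyson series
shows that, for $r$ large and some $E'>\lambda$,
\begin{equation}\label{semiY}
Y\ge E',\qquad\|e^Fe^{-tY}e^{-F}\|\le C_0\,e^{-E't}.
\end{equation}
Choose real $\theta_1,\theta_2,\theta_3\in C_0^\infty(\RR^3)$ with $\theta_1=1$ on
$\{|x|\le r\}$ and $\theta_{j+1}=1$ on the support of $\theta_j$. Put $\chi=1-\theta_3$
and define, on $\core_1$,
\[
W=[Y,\chi]-\chi\widehat V_1
=-\big[|D|+L+\widehat V_2,\theta_3\big]-\tfrac12\chi SV_1S .
\]
We claim that
\begin{equation}\label{Wbound}
\|e^FWu\|\le C\|u\|_* .
\end{equation}
We have $e^F[L,\theta_3]=L^Fe^F\theta_3-e^F\theta_3L$, which is bounded from $\cE$ to
$\HR$ by Lemma~\ref{le-dom}(ii). The term with $\widehat V_2$ is treated in the same
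way. Next,
\[
e^F[|D|,\theta_3]=S^Fe^F[D,\theta_3]-\int_\RR R^Fe^F[D,\theta_3]\,RD\,\frac{dy}\pi ,
\]
where $e^F[D,\theta_3]$ is bounded and $\|R(y)Du\|\le\jb y^{-1/4}\|u\|_*$. For the last
term, two commutations give
\[
e^F\chi SV_1=\int_\RR\chi R^Fe^F[D,\theta_2]\,R\,[D,\theta_1]\,RV_1\,\frac{dy}\pi .
\]
Hardy's inequality, \eqref{relA}, and
$D^{-1}=D_0^{-1}-D^{-1}\alpha\cdot AD_0^{-1}$ show that
\[
\|R(y)V_1Su\|\le\|D^{-1}V_1Su\|\le C\|Su\|_\cE\le C\|u\|_* .
\]
This proves \eqref{Wbound}.

By \eqref{apriori}, $W$ extends continuously to the form domain of $\wH_\gamma$. For
$u,v\in\core_1$ we have, in the sense of forms,
\[
\SP v{Y\chi u}=\SP{\chi v}{\wH_\gamma u}+\SP v{Wu}.
\]
Multiplication by $\chi$ is bounded on $\form$, and $\form$ embeds continuously in the
form domain of $\wH_\gamma$. So the identity extends first to $v\in\dom(Y)$, and then
to all $u$ in that form domain. Thus $Y\chi u=\chi\wH_\gamma u+Wu$ for
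$u\in\dom(\wH_\gamma)$.

Let $u\in\Ran\id_{(-\infty,\lambda]}(\wH_\gamma)$. Integrating the derivative of
$e^{-tY}\chi e^{t\wH_\gamma}u$, we obtain
\[
\chi u=\int_0^\infty e^{-tY}We^{t\wH_\gamma}u\,dt .
\]
Since $\|e^{t\wH_\gamma}u\|_*\le Ce^{\lambda t}\|u\|$, the bounds \eqref{semiY} and
\eqref{Wbound} give $\|e^F\chi u\|\le C\|u\|/(E'-\lambda)$. As $e^F(1-\chi)$ is bounded,
\eqref{loc} follows.
\end{proof}

\subsection{General form factors: Localization}\label{ssec-gen}

\begin{proof}[Proof of Theorem~\ref{thm-gen}]
We have $m_3\le6a^2(1-a^2)^{-3}$ and $m_4\le10a^2(1-a^2)^{-4}$. Therefore
\[
\frac{m_3+m_4}2+\frac{m_3^2}4
\le a^2\,\frac{3(1-a^2)^3+5(1-a^2)^2+9a^2}{(1-a^2)^6}\le\frac{9a^2}{(1-a^2)^6}.
\]
Let $\Sigma-E_*$ be the right side of \eqref{cond}. Lemma~\ref{le-real} with $\theta=1$
gives $\Re\fh^F\ge E_*$ for $F=a\jb x$. By \eqref{CT}, the bound \eqref{semi} holds with
$C_0=1$, and Lemma~\ref{le-crit} applies.

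Clearly $\Sigma\ge1$. For normalized $u=\vp\otimes\Omega$, \eqref{pull} gives
\[
\fh[u]\le\|Du\|+d_1^2/2\le(\|D_0\vp\|^2+d_0^2)^{1/2}+d_1^2/2 .
\]
Letting $\|D_0\vp\|\to1$ proves the upper bound on $\Sigma$, and \eqref{cond2} follows.
\end{proof}

\subsection{The physical form factor: Localization}\label{ssec-phys}
So far we have used only the real part of $\fh^F$. Its imaginary part contains a
multiple of $\nabla F\cdot A$, which creates photons and thereby improves the decay of
the semigroup. We capture this effect by a small change of the scalar product, a
device known from the theory of hypocoercivity \cite{Vi}.

\begin{proof}[Proof of Theorem~\ref{thm-phys}]
The case $e=0$ is covered by Theorem~\ref{thm-gen}, so let $e\ne0$. Fix
$a_*<a_1<a_2<1$. We first treat linear weights $F=a\,n\cdot x$ with $|n|=1$ and
$0<a\le a_1$. All constants depend only on $e_*,a_1,a_2$, and $\Lambda$ is small.

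Write $n\cdot A=c^*+c$, where $c$ is the annihilation operator of $n\cdot G_x$. Then
$[c,c^*]=\nu^2:=e^2\Lambda^2/(3\pi)$, and
\[
\nu\le C\Lambda,\qquad d_\ell\le C\nu\Lambda^{\ell/2},\qquad\Sigma-1\le C\nu^2 .
\]
Let $\mathbf P=p+d\Gamma(\mathbf k)$ be the total momentum, which commutes with $A$ and
$c$. With $\eta=\Lambda^{3/4}$ we define
\[
Q=\id_{\{|\mathbf P|\le\eta\}}\id_{\{H_f\le\eta^2\}},\qquad
\Phi=ia\,(c^*Q-Qc).
\]
Then $\|cQ\|\le Cd_{-1}\eta\le C\nu\Lambda^{1/4}$, and $\Phi$ is self-adjoint with
$\|\Phi\|\le Ca\nu\le\frac12$.

Let $\HR_m$ be the range of $\id_{\{|\mathbf P|\le\eta\}}\id_{\{H_f\le m\Lambda\}}$, so
that $\Ran\Phi\subset\HR_2$. For $m\le8$, the components of $A$ map $\HR_m$ into
$\HR_{m+1}$ with norm at most $C\nu$. Functions of $p$ preserve $\HR_m$, and
$|p|\le C\eta$ there.

Let $u\in\form$ be normalized and put $w=\fh[u]-\Sigma\ge0$. Note that
$\|H_f^{1/2}u\|^2\le2(\fh[u]-1)\le C(w+\nu^2)$.

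\smallskip\noindent
\emph{Step 1: States of low energy are close to $\Ran Q$.}
From $D\beta+\beta D=2$ we get $(D^{-1}-\beta)^2=1-D^{-2}\le2(|D|-1)$, and the same
identity holds for $D_0$. Hence, by \eqref{relA},
\[
\big\||p|\jb p^{-1}u\big\|\le\|(D^{-1}-\beta)u\|+\|\alpha\cdot AD_0^{-1}u\|
\le C(w+\nu^2)^{1/2}.
\]
Since $1-Q\le\id_{\{|p|>\eta/2\}}+\id_{\{H_f>\eta^2\}}$, it follows that
\begin{equation}\label{Qbound}
\|(1-Q)u\|^2\le C\eta^{-2}(w+\nu^2).
\end{equation}

\smallskip\noindent
\emph{Step 2: The kinetic energy on $\HR_2$.}
For complex $|\zeta|\le a_2$, let $T_\zeta$ be the operator $T^F$ for the weight
$\zeta n\cdot x$. Let $T_\zeta^0=(1+(p+i\zeta n)^2)^{1/2}$ be its analogue for $e=0$.
We claim that, in norm on $\HR_2$,
\begin{equation}\label{Texp}
T_\zeta=T^0_\zeta+i\zeta(1-\zeta^2)^{-1/2}\,n\cdot A+O(\nu\eta).
\end{equation}
Write $(D+i\zeta\alpha\cdot n)^2=1-\zeta^2+N$, and let $Z$ be as in \eqref{sqrt}. Define
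$N^0$ and $Z^0$ in the same way for $e=0$. Then
\[
T_\zeta-T_\zeta^0=\frac2\pi\int_0^\infty y^2\,Z(N-N^0)Z^0\,dy .
\]
On $\HR_4$ we have $N,N^0=O(\eta)$ and $N-N^0=2i\zeta n\cdot A+O(\nu\eta)$. With
$z=(1-\zeta^2+y^2)^{-1}$ we also have $Z-z=-zZN=O(\eta\jb y^{-4})$ there, and likewise
for $Z^0$. Since $\frac2\pi\int_0^\infty y^2z^2dy=\frac12(1-\zeta^2)^{-1/2}$, this
proves \eqref{Texp}. The remainder is holomorphic in $\zeta$, so its odd part is
$O(|\zeta|\nu\eta)$ by the Schwarz lemma.

\smallskip\noindent
\emph{Step 3: The real part.}
By Lemma~\ref{le-real} with $\theta=\frac12$, there is a number
$E_0=\Sigma-\rho(a)-Ca^2\nu^2\Lambda^{1/2}$ such that the symmetric form
$\mathfrak k=\frac12(\fh^F+\fh^{-F})-E_0$ satisfies $\mathfrak k[u]\ge w/2$. On $\HR_2$ we
have $\Re T_a^0=1-\rho(a)+O(\eta^2)$. Hence $\mathfrak k\le C\Lambda$ on $\HR_2$, by
\eqref{Texp} and \eqref{lbound}. The Cauchy-Schwarz inequality for $\mathfrak k$ gives
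\begin{equation}\label{kpart}
\Re\mathfrak k\big((1+\Phi)u,u\big)\ge\tfrac12\mathfrak k[u]-\tfrac12\mathfrak k[\Phi u]
\ge\tfrac14w-C\Lambda a^2\nu^2 .
\end{equation}

\smallskip\noindent
\emph{Step 4: The imaginary part.}
Put $\mathfrak j=(\fh^F-\fh^{-F})/(2i)$ and $j(p)=\Im T_a^0$. By Step~2 and
\eqref{lbound},
\[
\mathfrak j(\Phi u,u)=\SP{j(p)\Phi u}u+\frac a{\sqrt{1-a^2}}\SP{n\cdot A\,\Phi u}u
+O\big(a^2\nu^2\Lambda^{1/2}(1+w)\big).
\]
The number $\SP{j(\mathbf P)\Phi u}u$ is real, because $\Phi$ commutes with $\mathbf P$.
Since $|\nabla j|\le Ca$, we have $|j(p)-j(\mathbf P)|\le CaH_f$. Therefore
\[
|\Im\SP{j(p)\Phi u}u|\le Ca\|H_f^{1/2}\Phi u\|\,\|H_f^{1/2}u\|
\le C\Lambda^{1/2}(a^2\nu^2+w).
\]
For $v\in\Ran Q$ we compute
\[
\Re i\SP{n\cdot A\,\Phi v}v=a\Re\SP{c^*v-Qcv}{c^*v+cv}
\ge a\nu^2(1-C\Lambda^{1/4})\|v\|^2 .
\]
Moreover, $\|n\cdot A\,\Phi\|\le Ca\nu^2$. Using \eqref{Qbound} and
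$\nu^2\eta^{-2}\le C\Lambda^{1/2}$, we find
\[
\Re i\SP{n\cdot A\,\Phi u}u\ge a\nu^2\big(\tfrac34-C\|(1-Q)u\|^2\big)
\ge\tfrac12a\nu^2-C\Lambda^{1/2}w .
\]
Altogether,
\begin{equation}\label{jpart}
\Re i\,\mathfrak j(\Phi u,u)\ge\tfrac12a^2\nu^2-C\Lambda^{1/2}(a^2\nu^2+w).
\end{equation}

\smallskip\noindent
\emph{Step 5: Conclusion.}
For small $\Lambda$, the sum of \eqref{kpart} and \eqref{jpart} gives
\[
\Re(\fh^F-E_0)\big((1+\Phi)u,u\big)\ge\tfrac38a^2\nu^2
\ge\tfrac14a^2\nu^2\SP u{(1+\Phi)u}.
\]
Differentiating $\SP{u_t}{(1+\Phi)u_t}$ along $u_t=e^{-tH^F}u$, we obtain
\[
\|e^{-tH^F}\|\le\sqrt3\,e^{-E_*(a)t},\qquad E_*(a):=\Sigma-\rho(a)+a^2\nu^2/8\le\Sigma .
\]
Let $\id_j$ be the indicator function of the unit cube centered at $j\in\ZZ^3$. Choosing
$n$ in the direction of $j-l$ in \eqref{CT}, we get
\[
\|\id_je^{-t\wH_0}\id_l\|\le Ce^{-a|j-l|}e^{-E_*(a)t}.
\]
Now let $a$ and $\lambda$ be as in the theorem. Since $24\pi<100$, there is
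$a'\in(a,a_1)$ with $\lambda<E_*(a')$. The last bound for $a'$ and Schur's test give
\eqref{semi} for the weight $a\jb x$, with $E_*=E_*(a')$. Lemma~\ref{le-crit} completes
the proof.
\end{proof}

\section{Optimality of the decay rate}\label{sec-opt}

\subsection{A field with four modes}
Fix $d>0$, put $\kappa=d^2/4$, and let $\delta>0$ be small. With
$\epsilon=\frac12(1,i,0)$ and $q=(0,0,1)$ we choose
\[
\begin{array}{c|cccc}
j&1&2&3&4\\\hline
\epsilon_j&\epsilon&\epsilon&\bar\epsilon&\bar\epsilon\\
q_j&q&-q&-q&q\\
\omega_j&\kappa/\delta^2&\kappa/\delta^2&1&1
\end{array}
\]
Take disjoint balls $U_j\subset\{|\mathbf k|>\omega_j\}$, and let $f_j$ be the normalized
indicator function of $U_j\times\ZZ_2$. We set $\omega=\omega_j$ on $U_j$ and
$\omega=|\mathbf k|$ elsewhere, and
\[
G_x=\delta\sum_{j=1}^4\epsilon_j\,e^{-iq_j\cdot x}f_j .
\]
Hypothesis~\ref{hyp} holds with $d_{-1}=d_0=2\delta$ and $d_1^2=2\kappa+2\delta^2$, so
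$d_{-1},d_0,d_1\le d$ for small $\delta$. The field is divergence free, since
$q_j\cdot\epsilon_j=0$. Its components commute, because modes $3$ and $4$ are the
complex conjugates of modes $1$ and $2$. This is the only purpose of modes $3$ and $4$.

The photons orthogonal to $f_1,\dots,f_4$ decouple, and we put them in the vacuum. Let
$\mathfrak f$ be the tensor product of $\CC^4$ with the Fock space of the four modes.
Write $a_j=a(f_j)$, $N=\sum a_j^*a_j$, and $P_f=\sum q_ja_j^*a_j$. Conjugation with
$e^{ix\cdot P_f}$, followed by the Fourier transform, turns $D$ into the direct integral
of the operators
\[
D(\xi)=\alpha\cdot(\xi-P_f)+\beta
+\delta\sum_j\big(\alpha\cdot\epsilon_j\,a_j^*+\alpha\cdot\bar\epsilon_j\,a_j\big),
\qquad\xi\in\RR^3,
\]
in $\mathfrak f$. By Nelson's commutator theorem, the finite particle vectors are a core
for $D(\xi)$. The fibers $H(\xi)$ of $H_0$ act in $\Ran P^+(\xi)$. They have compact
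resolvent, since $H(\xi)\ge1+N$ as forms.

The computations of Section~\ref{sec-comm} apply in each fiber, where commuting with
$a_j$ also shifts $\xi$ by $-q_j$. In particular, \eqref{pull} becomes
\begin{equation}\label{pullfib}
\begin{split}
a_jP^+(\xi)&=P^+(\xi-q_j)\,a_j+\delta B_j(\xi),\\
B_j(\xi)&=-\int_\RR(D(\xi-q_j)-iy)^{-1}\,\alpha\cdot\epsilon_j\,(D(\xi)-iy)^{-1}
\frac{dy}{2\pi}.
\end{split}
\end{equation}
By \cite[Theorem~2.1]{MS}, $D+\frac12H_f\ge\frac12|D_0|-C$ as forms on $P^+\HR$, where
$C$ is controlled by $d_{-1},d_0,d_1$. Since $|P_f|\le H_f$, this gives
$H(\xi)\ge\jb\xi/C$. The weight $F=-i\zeta\cdot x$ replaces $\xi$ by $\xi+\zeta$. Hence
\eqref{hbound} shows that $K(\xi)=H(\xi)^{-1}P^+(\xi)$ extends holomorphically to a tube,
with
\begin{equation}\label{Kbound}
\|K(\xi)\|\le C/\jb\xi,\qquad|\Im\xi|<r .
\end{equation}
Here $C$ and $r>0$ do not depend on $\delta$.

\subsection{The effective mass}
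Let $\mu(\xi)=\mu_1(\xi)\le\mu_2(\xi)$ be the two lowest eigenvalues of $H(\xi)$, counted
with multiplicity.

\begin{lemma}\label{le-mass}
For small $\delta$, the function $\mu$ attains its minimum $\Sigma\le2$ at exactly one
point $\xi_*$, and $\mu(\xi_*)$ is a simple eigenvalue. The Hessian of $\mu$ at $\xi_*$
is positive definite and has an eigenvalue larger than $1+d^2/200$.
\end{lemma}

\begin{proof}
Let $\mathsf P^\pm(\xi)$ be the spectral projections of the matrix
$\alpha\cdot\xi+\beta$. On the two-dimensional space $\Ran\mathsf P^+(\xi)$ consider the
form
\[
\tau(\xi)[v]=\jb\xi|v|^2+\kappa\sum_\pm
\frac{|\mathsf P^-(\xi\pm q)\,\alpha\cdot\epsilon\,v|^2}{(\jb\xi+\jb{\xi\pm q})^2},
\]
with eigenvalues $\tau_1(\xi)\le\tau_2(\xi)$. We first show that, locally uniformly on
$\RR^3$,
\begin{equation}\label{limit}
\min\{\mu_i,2\}\to\min\{\tau_i,2\}\quad\text{as }\delta\to0,\qquad i=1,2 .
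\end{equation}

Let $\delta\to0$ and $\xi_\delta\to\xi$. Then $D(\xi_\delta)$ converges in the strong
resolvent sense to the operator with $\delta=0$. So $P^\pm$ and $B_j$ converge strongly,
and their limits commute with $N$. For $\delta=0$ and $v\in\Ran\mathsf P^+(\xi)$, the
integral in \eqref{pullfib} gives
\[
B_j(\xi)(v\otimes\Omega)=
\frac{\mathsf P^-(\xi-q_j)\,\alpha\cdot\epsilon_j\,v}{\jb\xi+\jb{\xi-q_j}}\otimes\Omega .
\]
The vectors $P^+(\xi_\delta)(v\otimes\Omega)$ converge to $v\otimes\Omega$, and by
\eqref{pullfib} their energies converge to $\tau(\xi)[v]$. Thus
$\limsup\mu_i(\xi_\delta)\le\tau_i(\xi)$.

Conversely, let $\psi_\delta\in\Ran P^+(\xi_\delta)$ have bounded energy. Along a
subsequence, $\psi_\delta$ converges in norm to some $\psi$ with $a_1\psi=a_2\psi=0$. Its
vacuum component is $v\otimes\Omega$ with $v\in\Ran\mathsf P^+(\xi)$. By \eqref{pullfib},
\[
\omega_j\|a_j\psi_\delta\|^2\ge
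\kappa\,\|P^-(\xi_\delta-q_j)B_j(\xi_\delta)\psi_\delta\|^2,\qquad j=1,2 .
\]
The forms of $|D|$ and $a_3^*a_3+a_4^*a_4$ are lower semicontinuous in this limit.
Hence the lower limit of the energies is at least
$\tau(\xi)[v]+2\|\psi-v\otimes\Omega\|^2$. We apply this to the linear combinations of
the first $i$ eigenvectors of $H(\xi_\delta)$. The minimax principle then gives
\eqref{limit}.

Next we study $\tau$. Clearly $\tau_1(\xi)\ge\jb\xi$. We have
$\mathsf P^-(q)+\mathsf P^-(-q)=1-\beta/\sqrt2$ and
$(1-1/\sqrt2)/(1+\sqrt2)^2>1/20$. Therefore, for $\xi$ near $0$,
\[
\tau(\xi)[v]\ge\jb\xi|v|^2+\frac\kappa{20}\,|\alpha\cdot\epsilon\,v|^2 .
\]
For $\xi=(t,0,0)$, the elements of $\Ran\mathsf P^+(\xi)$ are
$v=(v_1,v_2,sv_2,sv_1)$ with $s=t/(1+\jb t)$. For such $v$,
\[
|\alpha\cdot\epsilon\,v|^2=|v_2|^2+s^2|v_1|^2\ge\frac{s^2}{1+s^2}\,|v|^2 .
\]
It follows that $\tau_1(0)=1<\tau_2(0)$. So $\tau_1$ is analytic near $0$, its Hessian at
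$0$ is at least the identity, and
\[
\partial_1^2\tau_1(0)\ge1+\kappa/40=1+d^2/160 .
\]

By \eqref{limit}, the largest eigenvalue $1/\mu(0)$ of the self-adjoint operator $K(0)$ is
simple, with a gap that is uniform in small $\delta$. By \eqref{Kbound} and analytic
perturbation theory, $\mu$ is holomorphic and uniformly bounded on a complex ball about
$0$ that does not depend on $\delta$. By Vitali's theorem, its derivatives converge to
those of $\tau_1$ near $0$. Finally, \eqref{limit} and $\mu(\xi)\ge\jb\xi/C$ show that all
minimizers of $\mu$ tend to $0$, where $\mu$ is strictly convex. This proves the lemma.
\end{proof}

\subsection{The ground state: Slow decay}
For small $\gamma$, the rescaled ground state is close to that of a Schr\"odinger
operator with the effective mass just found. Closeness in $L^2$ does not control the
tail. We supply the missing uniformity by a Carleman estimate with a convex weight.

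\begin{proof}[Proof of Theorem~\ref{thm-opt}]
Fix $\delta$ as in Lemma~\ref{le-mass}. We work in $L^2(\RR^3_x,\mathfrak f)$, where $H_0$
is the Fourier multiplier $H(p)$. Multiplying by $e^{-i\xi_*\cdot x}$ and rotating the
coordinates does not affect $|x|$. So we may assume that
\[
\mu(\xi)=\Sigma+h(\xi)+O(|\xi|^3),\qquad h(\xi)=\tfrac12\sum_iw_i\xi_i^2,
\]
where all $w_i>0$ and $w_1>1+d^2/200$. Let $-\ve_0<0$ be the lowest eigenvalue of
$h(p)-1/|x|$, with eigenfunction $\vp>0$. Choose $b$ with
\begin{equation}\label{defb}
b_0:=\Big(\frac{2\ve_0}{w_1}\Big)^{1/2}<b<\Big(\frac{2\ve_0}{1+d^2/200}\Big)^{1/2}.
\end{equation}
We have $\vp=(h(p)+\ve_0)^{-1}|x|^{-1}\vp$, and this resolvent has an anisotropic Yukawa
kernel. Hence
\begin{equation}\label{yukawa}
\vp(x)\ge\frac{e^{-b_0x_1}}{Cx_1},\qquad x_1\ge1,\quad x_2^2+x_3^2\le1 .
\end{equation}

\smallskip\noindent
\emph{Step 1: The rescaled resolvent.}
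For $\ve$ near $\ve_0$ and $\lambda=\Sigma-\gamma^2\ve$, put
\[
\cR_\gamma(\xi)=\gamma^2K(\gamma\xi)\big(1-\lambda K(\gamma\xi)\big)^{-1}.
\]
For real $\xi$ this is $\gamma^2(H(\gamma\xi)-\lambda)^{-1}P^+(\gamma\xi)$. Let $\Pi(\xi)$
be the rank one eigenprojection belonging to $\mu(\xi)$. We consider complex $\xi$ with
bounded imaginary part, and small $\gamma$. By analytic perturbation theory there is
$r_1>0$ such that, for $|\gamma\xi|\le r_1$,
\begin{equation}\label{pole}
\begin{split}
\cR_\gamma(\xi)&=\Pi(\gamma\xi)/\Delta_\gamma(\xi)+O(\gamma^2),\\
\Delta_\gamma(\xi)&:=\gamma^{-2}(\mu(\gamma\xi)-\lambda)=h(\xi)+\ve+O(\gamma|\xi|^3),
\end{split}
\end{equation}
with holomorphic remainders. We take $r_1$ so small that the last remainder is at most
$\frac14|\xi|^2\min_i w_i$. For $|\gamma\xi|\ge r_1$, Lemma~\ref{le-mass} and
\eqref{Kbound} show that $\|\lambda K(\gamma\xi)\|$ stays below a constant less than $1$.
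There $\cR_\gamma$ is holomorphic and $\|\cR_\gamma(\xi)\|\le C\gamma/|\xi|$. Both cases
together give
\begin{equation}\label{Rconv}
\|\cR_\gamma(\xi)-\cR_0(\xi)\|\le\frac{C\gamma}{\jb\xi}\quad(\xi\in\RR^3),\qquad
\cR_0(\xi):=\frac{\Pi(0)}{h(\xi)+\ve}.
\end{equation}

\smallskip\noindent
\emph{Step 2: The ground state.}
After the scaling $x\mapsto x/\gamma$, the Birman-Schwinger operator of $H_\gamma$ at the
energy $\lambda$ is $|x|^{-1/2}\cR_\gamma(p)|x|^{-1/2}$. By \eqref{Rconv} and Kato's
inequality it converges in norm, uniformly in $\ve$, to a compact operator of norm
$(\ve_0/\ve)^{1/2}$. Hence there are $\ve_\gamma\to\ve_0$ for which its norm equals $1$ and
is an eigenvalue. From now on $\ve=\ve_\gamma$. Then $\lambda=\Sigma-\gamma^2\ve_\gamma$
is the bottom of the spectrum of $H_\gamma$ and is an eigenvalue. The upper bound in
\eqref{defb} gives \eqref{fail} for $a=b\gamma$ and small $\gamma$.

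Let $\psi_\gamma$ be a rescaled ground state. By \eqref{Kbound} and Hardy's inequality,
$\dom(H_\gamma)=\dom(H_0)\subset\dom(|x|^{-1})$ for small $\gamma$. We put
$u_\gamma=|x|^{-1}\psi_\gamma$ and normalize by $\|u_\gamma\|=1$. Then
$\psi_\gamma=\cR_\gamma(p)u_\gamma$. By \eqref{Rconv},
$u_\gamma=|x|^{-1}\cR_0(p)u_\gamma+o(1)$, where $\cR_0$ is taken at $\ve_0$. The operator
$|x|^{-1}\cR_0(p)$ is compact. So every sequence $\gamma\to0$ has a subsequence along
which
\begin{equation}\label{uconv}
u_\gamma\to|x|^{-1}\vp\otimes v\quad\text{in }L^2,\qquad0\ne v\in\Ran\Pi(0).
\end{equation}

\smallskip\noindent
\emph{Step 3: Removing the pole.}
Write $\xi=(\xi_1,\xi')$. We claim that, for small $\gamma$ and every $\xi'\in\RR^2$, there
is $z\in\CC$ such that
\[
m(\xi_1)=(\xi_1-z)\,\cR_\gamma(\xi_1,\xi')
\]
is holomorphic and bounded on the strip $0\le\Im\xi_1\le b$, uniformly in $\gamma$ and
$\xi'$.

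By Step~1 there is $r_2$, independent of $\gamma$, such that $\cR_\gamma$ is holomorphic
and bounded by $C/|\xi|$ at all points of the strip with $|\xi|\ge r_2$. So $z=0$ works if
$|\xi'|\ge r_2$. If $|\xi'|<r_2$, then $h(\xi)+\ve_0=\frac12w_1(\xi_1^2+s^2)$ with
$b_0\le s\le C$. Take a large fixed disc in the $\xi_1$-plane. By Rouch\'e's theorem,
$\Delta_\gamma$ has exactly two zeros $z_\pm$ in it, and $z_\pm\to\pm is$ uniformly in
$\xi'$. By the maximum principle, $(\xi_1-z_+)(\xi_1-z_-)/\Delta_\gamma$ is uniformly
bounded on the disc. Since $|\xi_1-z_-|\ge b_0/2$ on the strip, \eqref{pole} shows that
$z=z_+$ works.

\smallskip\noindent
\emph{Step 4: The Carleman estimate.}
Choose $b_0<b_1<b_2<b$ and a smooth function $\phi$ of $x_1$ with
\[
\phi(0)=0,\qquad b_1\le\phi'\le b_2,\qquad\phi''=c_0\jb{x_1}^{-3/2},\quad c_0>0 .
\]
Step~3 shows that both $m(p_1)$ and $e^{bx_1}m(p_1)e^{-bx_1}$ are uniformly bounded on
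$L^2(\RR,\mathfrak f)$. For the indicator functions of unit intervals we thus have
$\|\id_jm(p_1)\id_l\|\le C\min\{1,e^{-b(j-l)}\}$. By Schur's test,
$\|e^\phi m(p_1)e^{-\phi}\|\le C$. On the other hand, expanding the square gives, for all
$z\in\CC$ and $f\in H^1(\RR,\mathfrak f)$,
\[
\|(p_1+i\phi'-z)f\|^2=\|(p_1-\Re z)f\|^2+\|(\phi'-\Im z)f\|^2+\SP f{\phi''f}.
\]

Suppose that $e^{b|x|}\psi_\gamma\in L^2$ along some sequence $\gamma\to0$. Then
$e^\phi\psi_\gamma$ and $e^\phi u_\gamma$ lie in $L^2$. Take the Fourier transform in
$(x_2,x_3)$. For almost every $\xi'$ we have $(p_1-z)\psi_\gamma=m(p_1)u_\gamma$. In
particular, $f=e^\phi\psi_\gamma$ lies in $H^1(\RR,\mathfrak f)$. We apply the two preceding
estimates and integrate over $\xi'$. This gives
\[
\big\|\jb{x_1}^{-3/4}|x|\,e^\phi u_\gamma\big\|
=\big\|\jb{x_1}^{-3/4}e^\phi\psi_\gamma\big\|\le C_1\|e^\phi u_\gamma\|,
\]
with $C_1$ independent of $\gamma$. Choose $\ell$ such that $\jb{x_1}^{-3/4}x_1\ge2C_1$ for
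$x_1\ge\ell$. Then $\|e^\phi u_\gamma\|\le e^{\phi(\ell)}+\frac12\|e^\phi u_\gamma\|$, so these
norms are uniformly bounded. By \eqref{uconv} and Fatou's lemma,
$e^\phi|x|^{-1}\vp\in L^2$. This contradicts \eqref{yukawa}, because $b_1>b_0$.

Hence $e^{b|x|}\psi_\gamma\notin L^2$ for all small $\gamma$. In the original variables this
says that the ground state does not belong to $\dom(e^{b\gamma|x|})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFS} V.~Bach, J.~Fr\"ohlich, and I.~M.~Sigal, Quantum electrodynamics of
confined nonrelativistic particles, \emph{Adv. Math.} \textbf{137} (1998), 299--395.

\bibitem{CT} J.~M.~Combes and L.~Thomas, Asymptotic behaviour of eigenfunctions for
multiparticle Schr\"odinger operators, \emph{Comm. Math. Phys.} \textbf{34} (1973),
251--270.

\bibitem{EPS} W.~D.~Evans, P.~Perry, and H.~Siedentop, The spectrum of relativistic
one-electron atoms according to Bethe and Salpeter, \emph{Comm. Math. Phys.}
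\textbf{178} (1996), 733--746.

\bibitem{Gr} M.~Griesemer, Exponential decay and ionization thresholds in
non-relativistic quantum electrodynamics, \emph{J. Funct. Anal.} \textbf{210} (2004),
321--340.

\bibitem{HT} F.~Hiroshima and Y.~Tsujimoto, Lower bounds on the spatial decay of the
ground state of the Pauli-Fierz model, arXiv:2608.25719.

\bibitem{Kato} T.~Kato, \emph{Perturbation theory for linear operators}, Springer,
Berlin, 1995.

\bibitem{KM} M.~K\"onenberg and O.~Matte, Ground states of semi-relativistic
Pauli-Fierz and no-pair Hamiltonians in QED at critical Coulomb coupling,
\emph{J. Operator Theory} \textbf{70} (2013), 211--237; arXiv:1106.1393.

\bibitem{KM2} M.~K\"onenberg and O.~Matte, On enhanced binding and related effects in
the non- and semi-relativistic Pauli-Fierz models, arXiv:1207.5638.

\bibitem{KMS} M.~K\"onenberg, O.~Matte, and E.~Stockmeyer, Existence of ground states of
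hydrogen-like atoms in relativistic QED II: The no-pair operator,
\emph{J. Math. Phys.} \textbf{52} (2011), 123501; arXiv:1005.2109.

\bibitem{KMSrev} M.~K\"onenberg, O.~Matte, and E.~Stockmeyer, Hydrogen-like atoms in
relativistic QED, arXiv:1207.5134.

\bibitem{LL} E.~H.~Lieb and M.~Loss, Stability of a model of relativistic quantum
electrodynamics, \emph{Comm. Math. Phys.} \textbf{228} (2002), 561--588.

\bibitem{MS09} O.~Matte and E.~Stockmeyer, On the eigenfunctions of no-pair operators in
classical magnetic fields, \emph{Integral Equations Operator Theory} \textbf{65}
(2009), 255--283; arXiv:0810.4897.

\bibitem{MS} O.~Matte and E.~Stockmeyer, Exponential localization of hydrogen-like atoms
in relativistic quantum electrodynamics, \emph{Comm. Math. Phys.} \textbf{295} (2010),
551--583; arXiv:0904.3083.

\bibitem{Tix} C.~Tix, Strict positivity of a relativistic Hamiltonian due to Brown and
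Ravenhall, \emph{Bull. London Math. Soc.} \textbf{30} (1998), 283--290.

\bibitem{Vi} C.~Villani, Hypocoercivity, \emph{Mem. Amer. Math. Soc.} \textbf{202}
(2009), no.~950.

\end{thebibliography}

\end{document}
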